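\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\NCG}{\mathbf{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Line}{\mathit{Line}}
\newcommand{\Perp}{\mathit{Perp}}
\newcommand{\Proj}{\mathit{Proj}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\ext}{\mathit{ext}}

\title{A Short Route through the Constructive Parallel Postulates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beeson showed that, in geometry with intuitionistic logic, Euclid's fifth postulate suffices for coordinates and arithmetic, is equivalent to the strong parallel postulate, and is strictly stronger than Playfair's axiom. We give short proofs of these three results. The original argument reaches the strong parallel postulate only after a long construction of the coordinate field. We obtain it first, by applying Euclid~5 twice at one suitably chosen point. The field operations then become parallel projections, which need no case distinctions. The independence from Playfair's axiom follows from a boundedness argument in the real plane, without Kripke models.
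\end{abstract}

\section{Introduction}

\subsection{The purpose of this paper}

Euclid's fifth postulate produces the intersection point of two lines when we know on which side of a transversal they approach each other. The strong parallel postulate produces it when we know only that they do so on one side or the other, in the negative sense that both alternatives cannot fail. Classically one passes from the first to the second by considering cases. In constructive geometry the cases cannot be decided, and a single construction has to serve for all of them.

The main results of Beeson's paper \cite{beeson-bsl} are the following, relative to neutral constructive geometry.
\begin{itemize}
\item Euclid~5 and the strong parallel postulate are equivalent, and they imply Playfair's axiom (Theorems~\ref{theorem:easy} and~\ref{theorem:main} and Corollary~\ref{corollary:playfair} below).
\item With Euclid~5, uniform ruler-and-compass constructions make a line into a Euclidean field $\F$ and identify the plane with $\F^2$ (Theorem~\ref{theorem:representation}).
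\item Playfair's axiom does not imply Euclid~5 (Theorem~\ref{theorem:independence}).
\end{itemize}
Our purpose is to prove them more simply.

In \cite{beeson-bsl} the field comes first, and must be built without a general way to intersect lines. This takes a one-sided triangle circumscription principle, uniform rotations and reflections, a multiplication for nonnegative arguments, and an extension to signed arguments. The strong parallel postulate is deduced at the end by solving a linear equation. We reverse the order, and none of those intermediate results is needed. The argument that permits the reversal is in \S\ref{section:main}.

\subsection{Neutral constructive geometry}\label{section:axioms}

The logic is intuitionistic. Variables range over points, and the primitive relations are equality, strict betweenness $\B(a,b,c)$, and congruence $ab=cd$. A line is given by two distinct points, and a circle by a center and a segment serving as radius.

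A formula is \emph{negative} if it contains neither $\lor$ nor $\exists$. We express the usual defined relations by negative formulas, replacing $A\lor B$ by $\neg(\neg A\land\neg B)$ and $\exists$ by $\neg\forall\neg$ in their classical definitions. This applies to non-strict betweenness $\T$, collinearity $\Col$, incidence, comparison of segments, and perpendicularity. Lines are \emph{parallel} if no point is on both, they \emph{coincide} if they have the same points, and they \emph{cross} if they are neither parallel nor coincident. These three relations are also negative. In contrast, to say that lines \emph{meet} is to assert that a common point exists.

The theory $\NCG$ of neutral constructive geometry has the stability axioms $\neg\neg A\to A$ for atomic $A$, and five existence axioms.
\begin{itemize}
\item There are three non-collinear points.
\item \emph{Extension.} If $a\ne b$, there is a point $x=\ext(a,b,c,d)$ with $\T(a,b,x)$ and $bx=cd$.
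\item \emph{Inner Pasch.} If $\neg\Col(a,b,c)$, $\B(a,p,c)$ and $\B(b,q,c)$, there is a point $x$ with $\B(p,x,b)$ and $\B(q,x,a)$.
\item \emph{Line-circle continuity.} If a point $z$ of a line is inside or on a circle, there are points $u,v$ on both the line and the circle with $\T(u,z,v)$.
\item \emph{Circle-circle continuity.} Two circles with distinct centers have a common point if one of them has a point inside or on the other, and a point outside or on the other.
\end{itemize}
The remaining axioms are negative. Their exact choice is immaterial, provided the classical models of $\NCG$ are the Hilbert planes satisfying the two continuity axioms. (A Hilbert plane is a model of Hilbert's plane axioms of incidence, order and congruence.) One may take the congruence, betweenness and upper dimension axioms of \cite{beeson-tarski}. The implications we prove hold in any theory that proves the axioms of $\NCG$. We assume no decidability and no apartness.

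\subsection{Three versions of the parallel postulate}

We use the formulations of \cite{beeson-bsl}. Let $Z(p,q,r,s,t)$ abbreviate
\[
\B(p,t,q)\land\B(s,t,r)\land pt=qt\land rt=st\land p\ne r\land\neg\Col(s,q,p).
\]
This says that the transversal $pq$ makes equal alternate angles with $\Line(p,r)$ and $\Line(s,q)$. \emph{Euclid~5} is
\[
Z(p,q,r,s,t)\land\B(q,a,r)\ \to\ \exists e\,\bigl(\B(p,a,e)\land\B(s,q,e)\bigr),
\]
and the \emph{strong parallel postulate} is
\[
Z(p,q,r,s,t)\land\neg\Col(p,r,a)\ \to\ \exists e\,\bigl(\Col(p,a,e)\land\Col(s,q,e)\bigr).
\]
\emph{Playfair's axiom} says that two lines through one point, both parallel to a third line, coincide. It is a negative sentence.

\subsection{Past work, and what is borrowed from it}

The theorems proved here are Beeson's. From \cite{beeson-bsl,beeson-tarski} we also take the use of the double-negation interpretation to import classical geometry, the constructions behind Lemmas~\ref{lemma:far} and~\ref{lemma:perp}, and the argument for Corollary~\ref{corollary:cross}. All of these are proved again below. The midpoint construction is Gupta's \cite{gupta}. Arithmetic by parallel lines goes back to Descartes and Hilbert, and \cite{beeson-bsl} notes that Descartes's product can be made uniform. Our independence proof adapts the argument by which Beeson, Boutry and Narboux \cite{herbrand} derived the classical independence of the parallel postulate from Herbrand's theorem.

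Boutry, Gries, Narboux and Schreck \cite{bgns} have mechanized intuitionistic equivalences among many parallel postulates, and Boutry, Braun and Narboux \cite{bbn} have mechanized the introduction of coordinates. Both works assume decidable equality of points, which allows the case distinctions that we must avoid. Beeson's later paper \cite{beeson-brouwer} concerns a different theory, without stability of betweenness. We know of no earlier derivation of the strong parallel postulate from Euclid~5 that uses neither decidability nor a constructive development of arithmetic.

Besides elementary classical geometry and the completeness theorem for classical logic, we rely on three textbook results, each stated where it is used: classical coordinatization, the double-negation interpretation, and explicit definability for intuitionistic logic. The first two also supply the ring laws in \cite{beeson-bsl}.

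\section{Preliminary constructive geometry}

\subsection{Importing negative theorems}

By a \emph{Cartesian plane} we mean the classical plane over an ordered field in which positive elements are squares. The classical coordinatization theorem says that, up to isomorphism, these are exactly the Hilbert planes satisfying Playfair's axiom and circle-circle continuity \cite[Theorems 17.3 and 21.1]{hartshorne}.

\begin{Lemma}[Transfer]\label{lemma:transfer}
Let $S$ be $\NCG$ together with any one of the three parallel postulates. Then $S$ proves every negative sentence that is true in all Cartesian planes.
\end{Lemma}

\noindent\emph{Remark.} Transfer verifies properties of points already constructed, but never supplies a point. By Theorem~\ref{theorem:independence}, all its conclusions together do not yield the strong parallel postulate in $\NCG$.

\begin{proof}
First we recall why, \emph{classically}, each of the other postulates implies Playfair's axiom. Let $p$ be off $L$. Choose distinct $q,s$ on $L$, let $t$ be the midpoint of $pq$, and reflect $s$ in $t$ to obtain $r$. Then $Z(p,q,r,s,t)$ holds, and it suffices to show that every line $M$ through $p$ other than $\Line(p,r)$ meets $L$. The strong parallel postulate says just that. For Euclid~5, we may suppose $q$ is not on $M$. After reflecting $s$ in $q$ and $r$ in $p$ if necessary, a ray of $M$ enters the angle $qpr$. By the crossbar theorem it contains a point $a$ with $\B(q,a,r)$, and Euclid~5 applies.

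So every classical model of $S$ is a Cartesian plane, and by completeness the given sentence has a classical proof from $S$. The G\"odel--Gentzen theorem \cite[\S2.3]{ts} says that a classical consequence becomes an intuitionistic one if, in the axioms and the conclusion, we doubly negate atomic formulas and eliminate $\lor$ and $\exists$ as in \S\ref{section:axioms}. By stability, a negative formula is equivalent to its translation. Every non-negative axiom of $S$ has the form $H\to\exists\vec y\,C$ with $H,C$ negative, and it implies its translation, which is equivalent to $H\to\neg\neg\exists\vec y\,C$.
\end{proof}

\begin{Corollary}\label{corollary:playfair}
In $\NCG$, Euclid~5 and the strong parallel postulate each imply Playfair's axiom.
\end{Corollary}

\begin{proof}
Playfair's axiom is negative and true in Cartesian planes.
\end{proof}

Our existence proofs all follow one pattern. We construct points by a fixed sequence of steps. The conditions that permit each step, and the properties claimed for the result, are negative. By transfer we may check them in a Cartesian plane, assuming the negative facts already known about the points. In such a check we may move the figure by a similarity, since similarities preserve the primitive relations.

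\subsection{Midpoints and uniform perpendiculars}

In this subsection we assume Euclid~5, only so that transfer is available.

\begin{Lemma}[A distant point]\label{lemma:far}
Given $\Line(\alpha,\beta)$ and points $x,y$, there is a point $z$ on the line with $\alpha z>\alpha x$ and $\alpha z>\alpha y$. In particular $z\ne x$ and $z\ne y$.
\end{Lemma}

\begin{proof}
Extend the non-null segment $\alpha\beta$ by $\alpha x$, and then by $\alpha y$.
\end{proof}

\begin{Lemma}[Bisection]\label{lemma:midpoint}
If $u\ne v$, then $uv$ has a midpoint and a perpendicular bisector.
\end{Lemma}

\begin{proof}
Circle-circle continuity gives an equilateral triangle $uvw$, as in Euclid~I.1. Put $u'=\ext(w,u,u,v)$ and $v'=\ext(w,v,u,v)$. By inner Pasch in triangle $u'v'w$, the segments $uv'$ and $vu'$ meet in a point $z$. By inner Pasch in triangle $wvu'$, the segments $uv$ and $wz$ meet in a point $m$. In a Cartesian plane, the line reflection exchanging $u$ and $v$ fixes $w$ and exchanges $u'$ and $v'$, so it fixes $z$ and $m$. Hence $m$ is the midpoint and $\Line(m,w)$ is the perpendicular bisector.
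\end{proof}

\begin{Lemma}[Uniform perpendicular]\label{lemma:perp}
For any point $x$ and line $L$, there is a line $\Perp(x,L)$ through $x$ that meets $L$ at right angles. We call the common point the \emph{foot} of $x$ on $L$.
\end{Lemma}

\begin{proof}
Let $L=\Line(\alpha,\beta)$, and take $z$ with $\alpha z>\alpha x$. Then $\alpha$ is strictly inside the circle with center $x$ and radius $\alpha z$. That circle meets $L$ in points $u,v$ with $\T(u,\alpha,v)$, and $u\ne v$ because $\alpha$ is not on the circle. Since $xu=xv$, the perpendicular bisector of $uv$ contains $x$. It meets $L$ at the midpoint of $uv$.
\end{proof}

\section{The parallel postulate}

\subsection{The strong parallel postulate implies Euclid 5}

\begin{Theorem}\label{theorem:easy}
In $\NCG$, the strong parallel postulate implies Euclid~5.
\end{Theorem}

\begin{proof}
In a Cartesian plane, any configuration satisfying the hypothesis of Euclid~5 has affine coordinates
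\begin{equation}\label{eq:configuration}
\begin{gathered}
q=(0,0),\quad p=(0,1),\quad r=(1,1),\quad s=(-1,0),\quad t=(0,\tfrac12),\\
a=(\lambda,\lambda)\quad\text{with } 0<\lambda<1.
\end{gathered}
\end{equation}
Thus $a$ is not on $\Line(p,r)$. The only point on both $\Line(p,a)$ and $\Line(s,q)$ is
\begin{equation}\label{eq:e}
e=\Bigl(\frac{\lambda}{1-\lambda},\,0\Bigr),
\end{equation}
and it satisfies $\B(p,a,e)$ and $\B(s,q,e)$. By transfer, the strong parallel postulate applies under the hypothesis of Euclid~5, and the point it supplies has these two properties.
\end{proof}

\subsection{Euclid 5 implies the strong parallel postulate}\label{section:main}

From here to the end of \S\ref{section:arithmetic} we work in $\NCG$ with Euclid~5. We begin by restating the postulate for a point $a$ lying between two parallels.

\begin{Lemma}\label{lemma:once}
Let $K$ and $L$ be parallel, with $p$ and $r$ on $K$, $q$ on $L$, and $\B(q,a,r)$. If $p\ne r$, there is a point $e$ on $L$ with $\B(p,a,e)$.
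\end{Lemma}

\begin{proof}
Since $p\ne q$, the segment $pq$ has a midpoint $t$. It is not on $K$, so we may put $s=\ext(r,t,r,t)$. In a Cartesian plane $s=q+(p-r)$, which is a point of $L$ different from $q$. By transfer, $Z(p,q,r,s,t)$ holds and $\Line(s,q)$ coincides with $L$. Now apply Euclid~5.
\end{proof}

If $p=r$ the conclusion is trivial, with $e=q$. We cannot decide whether $p=r$, but we can pass from $r$ to $p$ by way of a third point.

\begin{Lemma}\label{lemma:twice}
Lemma~\ref{lemma:once} holds without the hypothesis $p\ne r$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lemma:far}, take $z$ on $K$ different from both $p$ and $r$. Lemma~\ref{lemma:once}, with $(z,r,q)$ in place of $(p,r,q)$, gives $w$ on $L$ with $\B(z,a,w)$. The same lemma, with $(p,z,w)$ in place of $(p,r,q)$, gives $e$ on $L$ with $\B(p,a,e)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
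\draw (-1.1,2) node[left]{$K$} -- (3.2,2);
\draw (-1.1,0) node[left]{$L$} -- (3.2,0);
\draw[thick] (-0.27,2.36) node[above]{$M$} -- (1.71,-0.28);
\draw (-0.6,2) -- (2.775,0);
\draw (0.48,2) -- (0.48,0);
\draw[dashed] (0,2) -- (0,0);
\draw[dashed] (0,1) -- (0.48,1.36);
\fill (0,2) circle (0.025) node[above right]{$p$};
\fill (0,0) circle (0.025) node[below]{$f$};
\fill (0,1) circle (0.025) node[left]{$m$};
\fill (0.48,1.36) circle (0.025) node[above right]{$a$};
\fill (0.48,2) circle (0.025) node[above]{$r$};
\fill (0.48,0) circle (0.025) node[below]{$q$};
\fill (-0.6,2) circle (0.025) node[above]{$z$};
\draw[fill=white] (2.775,0) circle (0.035) node[below]{$w$};
\draw[fill=white] (1.5,0) circle (0.035) node[below left]{$e$};
\end{tikzpicture}
\caption{The foot $a$ of $m$ on $M$ lies between the parallels. Euclid~5 gives $w$ from the segment $qr$, and then $e$ from the segment $wz$.}
\label{figure:main}
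\end{figure}

\begin{Theorem}\label{theorem:main}
Let $K$ and $L$ be parallel, and let $M$ pass through a point $p$ of $K$ without coinciding with $K$. Then $M$ meets $L$. Hence, in $\NCG$, Euclid~5 implies the strong parallel postulate.
\end{Theorem}

\noindent\emph{Remark.} All that is missing is a point of $M$ between $K$ and $L$, which we must find without being told which ray of $M$ leads towards $L$. The square $\sigma^2$ below removes the unknown sign, as the identity $1/x=x/x^2$ does in \cite{beeson-bsl}.

\begin{proof}
See Fig.~\ref{figure:main}. Let $f$ be the foot of $p$ on $L$, and let $m$ be the midpoint of the non-null segment $pf$. Let $a$ be the foot of $m$ on $M$. Let $r$ and $q$ be the feet of $a$ on $K$ and $L$.

We check $\B(q,a,r)$ in a Cartesian plane. We may take $p=(0,0)$ and $m=(0,1)$, so that $K$ is the line $y=0$ and $L$ is the line $y=2$. Then $M$ has a unit direction vector $(c,\sigma)$ with $\sigma\ne0$, and
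\[
r=(c\sigma,0),\qquad a=(c\sigma,\sigma^2),\qquad q=(c\sigma,2).
\]
Since $0<\sigma^2\le1$, we have $\B(q,a,r)$, and transfer makes this a constructive conclusion.

Lemma~\ref{lemma:twice} now gives $e$ on $L$ with $\B(p,a,e)$. As $p$ and $a$ are distinct points of $M$, the point $e$ is on $M$ too.

Finally, under the hypothesis of the strong parallel postulate, transfer shows that its three lines $\Line(p,r)$, $\Line(s,q)$ and $\Line(p,a)$ satisfy our hypotheses on $K$, $L$ and $M$.
\end{proof}

\begin{Corollary}\label{corollary:cross}
Lines that cross meet.
\end{Corollary}

\begin{proof}
Let $M$ cross $L$, and let $p$ be one of the points defining $M$. On $J=\Perp(p,L)$ take a point $z$ different from $p$ and from the foot of $p$ on $L$. Put $K=\Perp(p,J)$ and $K'=\Perp(z,J)$. By transfer, $K'$ is parallel to both $K$ and $L$, and $M$ coincides with neither $K$ nor $K'$. Theorem~\ref{theorem:main}, applied to $K$ and $K'$, shows that $M$ meets $K'$. Applied next to $K'$ and $L$, it shows that $M$ meets $L$.
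\end{proof}

\section{Arithmetic by parallel projection}\label{section:arithmetic}

\subsection{Euclidean fields}

As in \cite{beeson-bsl}, a (constructive) \emph{Euclidean field} is a commutative ring with a predicate $P$, read ``positive'', such that equality and $P$ are stable and
\begin{gather*}
0\ne1,\qquad P(x)\land P(y)\to P(x+y)\land P(xy),\\
\neg\bigl(P(x)\land P(-x)\bigr),\qquad \neg P(x)\land\neg P(-x)\to x=0,\\
x\ne0\to\exists y\,(xy=1),\qquad \neg P(-x)\to\exists y\,(y^2=x).
\end{gather*}
In the plane $\F^2$ over such a field, $\B(p,q,r)$ means that $q-p$ and $r-q$ have determinant zero and positive dot product. Congruence means equality of squared distances.

\subsection{The representation theorem}

Fix distinct points $0$ and $1$, and let $X=\Line(0,1)$ and $Y=\Perp(0,X)$. The construction of $Y$ provides a point $w\ne0$ on it. Put $I=\ext(w,0,0,1)$.

\begin{Theorem}[Representation]\label{theorem:representation}
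In $\NCG$ with Euclid~5, there are uniform constructions of sums, negatives, products, reciprocals and square roots that make $X$ a Euclidean field $\F$. There are also mutually inverse uniform constructions $p\mapsto(p_1,p_2)$ and $(a,b)\mapsto\langle a,b\rangle$, which form an isomorphism between the plane and $\F^2$. Under this isomorphism each line is the solution set of a linear equation.
\end{Theorem}

\begin{proof}
Suppose that lines $D$ and $L$ cross. For any point $p$, the line $\Perp(p,\Perp(p,D))$ has the direction of $D$, so by transfer it crosses $L$. By Corollary~\ref{corollary:cross} it meets $L$. Call the common point $\Proj(p,D,L)$, the projection of $p$ along $D$ onto $L$.

For $a,b$ on $X$ and any point $p$, make the definitions on the left below, the last one only for $a\ne0$. On the right is the value in a Cartesian plane, where we take $0,1,I$ to be $(0,0),(1,0),(0,1)$, identify $a$ with $(a,0)$, and write $p=(x,y)$.
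\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r@{\ :=\ }l@{\qquad}l}
a^* & \Proj(a,\Line(1,I),Y) & (0,a)\\
\langle a,b\rangle & \Proj(b^*,X,\Perp(a,X)) & (a,b)\\
p_1 & \Proj(p,Y,X) & (x,0)\\
p_2 & \Proj(\Proj(p,X,Y),\Line(1,I),X) & (y,0)\\
a+b & \Proj(\langle a,b\rangle,\Line(1,I),X) & (a,b)+b(1,-1)\\
-a & \Proj(a^*,\Line(0,\langle1,1\rangle),X) & (0,a)-a(1,1)\\
a\cdot b & \Proj(b^*,\Line(I,a),X) & (0,b)+b(a,-1)\\
1/a & \Proj(I,\Line(a^*,1),X) & (0,1)+a^{-1}(1,-a)
\end{array}
\]
In a Cartesian plane, each line named here is given by distinct points, and the two lines in each projection cross. Transfer, applied row by row, shows that every construction can be carried out. Define $P(a)$ to be $\B(-1,0,a)$.

For square roots we use Descartes's circle. If $\neg P(-a)$, then $a\ne-1$, so the segment from $-1$ to $a$ has a midpoint. Draw the circle having that segment as diameter. The point $0$ of $Y$ is inside or on it, so line-circle continuity gives a point $u$ on both $Y$ and the circle. Put $\sqrt a=\ext(-1,0,0,u)$. In a Cartesian plane the circle is $(x+1)(x-a)+y^2=0$, so this is the nonnegative square root of $a$.

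It remains to verify the laws. Each operation $\varphi$ just defined has a negative graph $G(\vec x,z)$, saying that there are not not auxiliary points related to $\vec x$ and $z$ as the construction prescribes. We have constructed such a $z$ for every $\vec x$ in the domain, and it is unique by transfer. We can therefore eliminate $\varphi$ by rewriting $A(\varphi(\vec x))$ as $\forall z\,(G(\vec x,z)\to A(z))$. This keeps negative formulas negative, so transfer applies to each of the following statements:
\begin{itemize}
\item the axioms of Euclidean fields for points of $X$, with the witnesses $1/x$ and $\sqrt x$ substituted in the two existential axioms;
\item $\langle p_1,p_2\rangle=p$, $\langle a,b\rangle_1=a$ and $\langle a,b\rangle_2=b$;
\item the equivalence of $\B(p,q,r)$ and of $pq=rs$ with their expressions in coordinates;
\item for $p\ne q$, the equivalence of $\Col(p,q,r)$ with
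\[
(r_1-p_1)(q_2-p_2)=(r_2-p_2)(q_1-p_1).
\]
\end{itemize}
All of them hold in Cartesian planes, where our constructions compute the ordinary coordinates and field operations.
\end{proof}

\noindent\emph{Remark.} The product in \cite{beeson-bsl} is Hilbert's. It is read off from the second intersection of $Y$ with the circle through $I$, $a$ and $b$, tangent to $X$ if $a=b$. In coordinates that circle is
\[
x^2+y^2-(a+b)x-(1+ab)y+ab=0.
\]
We can construct its center $\langle(a+b)/2,(1+ab)/2\rangle$ for all $a,b$, and it meets $Y$ at $I$ and $(ab)^*$. So Hilbert's product is everywhere defined and equals ours. Any uniform construction of the sum agrees with ours by transfer.

\section{Playfair does not imply Euclid 5}

We use the explicit definability theorem for intuitionistic predicate logic, a standard consequence of cut-elimination \cite[\S4.2]{ts}:
\begin{quote}
If no formula of $\Gamma$ contains $\exists$, and $\Gamma\vdash\exists x\,A(x)$, then there are terms $\tau_1,\dots,\tau_n$ such that $\Gamma\vdash A(\tau_1)\lor\dots\lor A(\tau_n)$.
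\end{quote}
Here $\Gamma$ may include the equality axioms. It may also have universal quantifiers in the hypotheses of implications, as Playfair's axiom does. The classical Herbrand theorem used in \cite{herbrand} would require new function symbols for those quantifiers.

\begin{Theorem}\label{theorem:independence}
Let $\Delta$ be any set of sentences that contain no $\exists$ and are true in $\R^2$. Then $\NCG+\Delta$ does not prove Euclid~5. In particular, Playfair's axiom implies neither Euclid~5 nor the strong parallel postulate, even if equality, betweenness and congruence are assumed decidable.
\end{Theorem}

\begin{proof}
Replace the existential quantifiers in the five existence axioms by function symbols. Interpret each symbol in $\R^2$ by choosing a witness when the hypothesis of its axiom holds, and the origin otherwise. Apart from the three constants, each witness lies on a segment joining two of the arguments, or on a circle whose center is an argument and whose radius is the distance between two arguments. So arguments of norm at most $R$ give a value of norm at most $3R$. By induction, every term is bounded when its variables range over a bounded set.

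Suppose Euclid~5 were provable. Let $\Gamma$ consist of the rewritten axioms of $\NCG$, the sentences of $\Delta$, and the hypothesis of Euclid~5. No formula of $\Gamma$ contains $\exists$. Hence there are finitely many terms such that, for every configuration in $\R^2$ satisfying that hypothesis, one of them denotes the intersection point $e$. (Assign the origin to any extra variables.) Now let $\lambda$ tend to $1$ in \eqref{eq:configuration}. The six given points stay bounded, and so do the values of these terms. But by \eqref{eq:e} the point $e$ does not, a contradiction.

The last assertion follows by putting Playfair's axiom and the decidability axioms into $\Delta$, and using Theorem~\ref{theorem:easy}.
\end{proof}

Beeson also states the independence for every geometry that can be interpreted analytically in the theory of \emph{Playfair rings}. That theory is obtained from the theory of Euclidean fields by replacing the axiom of reciprocals with
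\[
\forall y\,(xy\ne1)\to x=0\qquad\text{and}\qquad |a|\le|b|\,y\to\exists z\,(a=bz).
\]

\begin{Corollary}
Suppose the translation into coordinates is sound from a geometrical theory to the theory of Playfair rings. Then in that geometrical theory Playfair's axiom implies neither Euclid~5 nor the strong parallel postulate.
\end{Corollary}

\begin{proof}
With symbols for the ring operations, square roots, and the quotient $z$, the axioms of Playfair rings contain no $\exists$. Neither does the translation of Playfair's axiom, which is true in $\R$. In $\R$ we can choose $|z|\le|y|$, and give the value $0$ to a root or quotient whose hypothesis fails. Again every term is bounded on bounded sets. A proof of the translation of either postulate would therefore bound the first coordinate $\lambda/(1-\lambda)$ of $e$ for $0<\lambda<1$, which is impossible.
\end{proof}

\section{Conclusion}

The proofs rest on three observations.
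\begin{itemize}
\item An orthogonal projection finds a point of a transversal between two parallels, and two applications of Euclid~5 carry the transversal across the strip. This gives the strong parallel postulate before any arithmetic has been constructed.
\item Once crossing lines are known to meet, coordinates and the four field operations are parallel projections, and these are indifferent to signs.
\item Playfair's axiom adds no construction to those of neutral geometry. Those constructions take bounded data to bounded results, whereas the point required by Euclid~5 can be arbitrarily far away.
\end{itemize}

\end{document}
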